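\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\def\bproof{\par\noindent{\bf Proof.\enspace}\rm}
\newcommand{\eproof}{\hfill$\bullet$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\scrs}{\mathcal{S}}

\title{The rigidity of 2-dimensional point-line frameworks in special position}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Jackson and Owen characterised the rigidity of generic frameworks of points and lines in the plane under distance and angle constraints. We remove the genericity hypothesis on the lines from their theorem: for arbitrary lines and generic points, we determine the rigidity matroid and show that rigidity is equivalent to infinitesimal rigidity. We also obtain a purely combinatorial rank formula for frameworks which are generic except that a given set of points coincide, or a given set of lines are parallel. Both results yield polynomial algorithms. We show that every other way of confining vertices to prescribed points and lines of the projective plane leads to a problem which is equivalent to testing the singularity of symbolic matrices.
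\end{abstract}

\section{Introduction}

A point-line framework consists of points and lines in the plane, together with constraints which fix some point-point distances, point-line distances and line-line angles. The constraints are the edges of a graph $G=(V,E)$, whose vertex set is divided into a set $P$ of points and a set $L$ of lines. The framework is rigid if all nearby solutions of the constraints are obtained from it by rotations and translations. The linearised constraints are the rows of its rigidity matrix, and their linear dependencies define its rigidity matroid.

Jackson and Owen \cite{JO} determined this matroid when the coordinates of the points and the slopes of the lines are algebraically independent. Suppose $W\subseteq V$, $F\subseteq E$ and $\F$ is a partition of $E$. Let $\nu_W(F)$ be the number of vertices of $W$ incident with $F$. The {\em $W$-components} of $\F$ are the classes of the equivalence relation on $\F$ generated by sharing a vertex of $W$, and $c_W(\F)$ is their number. They showed that the generic matroid is induced by $\rho+\nu_L-1$, where $\rho(F)$ is the minimum of $\sum_i(2\nu_P(F_i)+\nu_L(F_i)-2)$ over the partitions of $F$, and that its rank is
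\begin{equation}\label{eq:JO}
\nu_L(E)+\min_\F\Big\{\sum_{F\in\F}(2\nu_P(F)+\nu_L(F)-2)-c_L(\F)\Big\}.
\end{equation}

The frameworks which arise in computer aided design are seldom generic, since lines are often parallel or perpendicular and points often coincide. The closest earlier work on special positions is that of Eftekhari, Jackson, Nixon, Schulze, Tanigawa and Whiteley \cite{EJ}. They showed that lines behave infinitesimally as joints at infinity, so that (\ref{eq:JO}) also applies to bar-joint frameworks with a set of joints placed generically on one line. This extended the case of three collinear joints \cite{JJ}. Arbitrary positions have been allowed for vertices which are pinned down, see \cite{EJ,KT,SSW}. Bar-joint frameworks with two and three coincident joints were characterised in \cite{FJK} and \cite{GJ}, respectively.

We extend the theorem of Jackson and Owen in two ways. In each, the vertices in special position are free to move and may be arbitrarily numerous.

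Our first result, Theorem \ref{thm:slopes}, makes no assumption at all about the lines. If the points are generic, then the rigidity matroid is induced by $\rho_n+\nu_L-1$, where $\rho_n$ is the rank function of a linear system which depends only on the slopes. The proof identifies the rigidity matrix with a generic hyperplane section in the sense of Lov\'asz \cite{Lov}, following the approach of Lov\'asz and Yemini \cite{LY} to bar-joint frameworks; see \cite{ADT,Ber} for related uses of Dilworth truncation. We deduce in Theorem \ref{thm:finite} that rigidity and infinitesimal rigidity are equivalent for these frameworks, although they need not be regular points of the rigidity map.

Our second result, Theorem \ref{thm:rank}, allows the points to be special. Suppose that an otherwise generic framework contains a set $X$ of coincident, pairwise non-adjacent, points. If $P$ now denotes the set of remaining points, then the rank is
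$$2\nu_X(E)+\nu_L(E)+\min_\F\Big\{\sum_{F\in\F}(2\nu_P(F)+\nu_L(F))-2c_X(\F)-c_L(\F)\Big\}.$$
This becomes (\ref{eq:JO}) when $X=\emptyset$. It is the harder of the two results. We prove it by studying how a stress varies with the coordinates, using a lemma of Ax and Rosenlicht on logarithmic derivatives. There is a similar formula when $X$ is a set of parallel lines.

Theorem \ref{thm:dich} shows that these two extensions are best possible in the following sense. Fix a family $\scrs$ of rational points and lines of the projective plane, and allow each vertex to be generic either in the plane or in a specified member of $\scrs$. The setting of \cite{JO} is the case when $\scrs$ is a single line. Our results give polynomial algorithms when $\scrs$ consists of collinear points, or of one line and at most one point. For {\em every} other $\scrs$, deciding infinitesimal rigidity is equivalent to Edmonds' problem on symbolic matrices. The same reduction applies to generic point-line and point-hyperplane frameworks in each dimension $d\geq3$, whose characterisation was left open in \cite{JO}. In contrast, a characterisation and a polynomial algorithm have recently been announced for generic bar-joint frameworks in $\R^3$ \cite{Gr,Alg}.

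Section 2 contains definitions and algebraic tools. We treat arbitrary slopes in Section 3, and coincident points and parallel lines in Section 4. The algorithms and hardness results are in Section 5.

\section{Definitions and preliminary results}

Let $G=(V,E)$ be a simple graph whose vertices are designated as points or lines. A {\em point-line framework} $(G,p)$ assigns a position $p_u\in\R^2$ to each point $u$, and a pair $(r_v,\phi_v)\in \R^2$ to each line $v$. The line has equation $\langle n_v,x\rangle=r_v$, where $n_v=(\cos\phi_v,\sin\phi_v)$. According to its type, an edge fixes the value of $\|p_u-p_{u'}\|^2$, $\langle n_v,p_u\rangle-r_v$ or $\phi_v-\phi_{v'}$. Write $q_u,b_v,\theta_v$ for the velocities of $p_u,r_v,\phi_v$, and let $J$ be the rotation through $\pi/2$. The rows of the {\em rigidity matrix} are the linear forms
\begin{equation}\label{eq:rows}
\langle p_u-p_{u'},q_u-q_{u'}\rangle,\qquad
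\langle n_v,q_u\rangle-b_v-\theta_v\langle n_v,Jp_u\rangle,\qquad
\theta_v-\theta_{v'}.
\end{equation}
This matrix differs from that of \cite{JO} only by row scalings and column operations. The vectors in its kernel are {\em infinitesimal motions}, and $r(F)$ denotes the rank of the rows indexed by $F\subseteq E$. The framework is {\em non-degenerate} if the rotations and translations give a 3-dimensional space of infinitesimal motions. It is then {\em infinitesimally rigid} if $r(E)=2|V|-3$.

We will use the projective description of infinitesimal motions from \cite{CW,EJ}. Put $\hat p_u=(p_u,1)$ for a point and $\hat p_v=(n_v,0)$ for a line. We call a framework {\em proper} if $G$ has no isolated vertices, and $\hat p_w,\hat p_{w'}$ are linearly independent for all $ww'\in E$.

\begin{lem}\label{lem:twist}
The space of infinitesimal motions of a proper framework is isomorphic to the space of maps $T:E\to\R^3$ such that $T_e-T_f\in\R\hat p_w$ whenever $e$ and $f$ are incident with $w$.
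\end{lem}
\bproof Identify $T=(y,\theta)\in\R^2\times\R$ with the infinitesimal isometry $x\mapsto J(\theta x-y)$. It gives a vertex $w$ velocity zero exactly when $T\in\R\hat p_w$, so the velocities of $w$ are the elements of $\R^3/\R\hat p_w$. For an edge $e$, the isometries induce a 3-dimensional subspace of the 4-dimensional space of velocities of its ends. This subspace is the kernel of the row of $e$. Hence that row vanishes if and only if both velocities are induced by some $T_e$, which is then unique.
\eproof

Our next tool is due to Lov\'asz \cite{Lov}. A detailed proof is given in \cite{RW}.

\begin{thm}\label{thm:lov}
Let $A_e$, $e\in E$, be 2-dimensional spaces of linear forms on $\R^N$, defined over a subfield $k$ of $\R$, and put $A_F=\sum_{e\in F}A_e$. Suppose the coordinates of $x\in\R^N$ are algebraically independent over $k$, and let $a_e$ be a nonzero form in $A_e$ with $a_e(x)=0$. Then the rank of $\{a_e:e\in F\}$ is the minimum of $\sum_i(\dim A_{F_i}-1)$ over all partitions $\{F_i\}$ of $F$.
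\end{thm}

For the rest of this section $K$ is a field of characteristic zero. Derivations of $K$ act entrywise on vectors and matrices. For $x,y\in K^m$ we write $xy$ for the entrywise product, and $x\cdot y$ for the standard bilinear form, to which the symbol $\perp$ refers. A subspace of $K^m$ is {\em rational} if it is spanned by vectors in $\Q^m$. Every derivation maps a rational subspace into itself. A {\em stress} of a homogeneous linear system with matrix $M$ is a vector $\omega$ with $\omega M=0$.

The following lemma is an algebraic version of the fact that a generic framework shares its stresses with equivalent frameworks, see Connelly \cite{C}.

\begin{lem}\label{lem:mult}
Let $M$ be a matrix over $K$, let $M\xi=0$, and assign a scalar $\lambda_i\in K$ to each row $i$. Suppose that each column $j$ satisfies one of the following:\\
(a) all rows with $M_{ij}\neq0$ have the same value of $\lambda_i$;\\
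(b) there is a derivation $D$ with $((DM)\xi)_i=\lambda_iM_{ij}$ for all $i$.\\
If the rows which are nonzero in some column have pairwise distinct values of $\lambda_i$, then every stress vanishes on these rows.
\end{lem}
\bproof Let $\omega$ be a stress. Differentiating $\omega M=0$ and multiplying by $\xi$ gives $\omega(DM)\xi=0$ for each derivation $D$. Thus either hypothesis implies $\sum_i\lambda_i\omega_iM_{ij}=0$, and $\lambda\omega$ is a stress. Hence $\lambda^s\omega$ is a stress for all $s\geq0$. The conclusion follows since Vandermonde matrices are nonsingular.
\eproof

We will also need a result of Ax \cite{Ax}, in the form given by Rosenlicht \cite[Proposition 4]{Ros}.

\begin{lem}\label{lem:ax}
Let $k$ be a subfield of $K$, let $g_1,\dots,g_m\in k$ be linearly independent over $\Q$, and let $f_1,\dots,f_m\in K$ be nonzero. If $\sum_jg_jDf_j/f_j=0$ for every derivation $D$ of $K$ which vanishes on $k$, then each $f_j$ is algebraic over $k$. In particular, $Df_j=0$ for every such $D$.
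\end{lem}

Our last lemma is a form of the classical linearity of the contact loci of a toric variety, see \cite{GKZ}. We give a direct proof.

\begin{lem}\label{lem:rad}
Let $U\subseteq K^m$ be a rational subspace containing the all-ones vector $\mathbf 1$, and let $z\in U^\perp$. Suppose each vector in $U^\perp$ has the form $Dz+\lambda z$ for some derivation $D$ and some $\lambda\in K$. Put $N=\{x\in U:zx\in U^\perp\}$. Then every product of vectors from $N$ belongs to $U$.
\end{lem}
\bproof Let $x,x'\in N$. Then $z\cdot xx'=0$. Applying any derivation $D$, and using $Dx,Dx'\in U$, we obtain $Dz\cdot xx'=0$. The hypothesis now gives $xx'\in U$.

Fix $x\in N$. Choose $D$ and $\lambda$ with $zx=Dz+\lambda z$, and put $\bar x=x-\lambda\mathbf 1$. Then $\bar x\in N$ and $Dz=z\bar x$. For $x'\in N$ we have $Dx'+\bar xx'\in U$ and $z(Dx'+\bar xx')=D(zx')\in U^\perp$. Hence $Dx'+\bar xx'\in N$.

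Suppose inductively that all products of $j\geq1$ vectors from $N$ lie in $U$, and let $y$ be such a product. By the product rule, $Dy+j\bar xy$ is a sum of such products. Since $y,Dy\in U$, it follows that $xy\in U$. As $x\in N$ was arbitrary, this completes the induction.
\eproof

\section{The rigidity matroid for arbitrary slopes}

Let $(G,p)$ be a point-line framework with set of lines $L$. We say it has {\em generic points} if the coordinates of its points are algebraically independent over the field generated by the coordinates of the normals $n_v$. There is no condition on the $n_v$ or the $r_v$.

For $F\subseteq E$, let $\rho_n(F)$ be the rank of the following linear forms: both coordinates of $q_u-q_{u'}$ for each point-point edge $uu'\in F$, and $\langle n_v,q_u\rangle-b_v$ for each point-line edge $uv\in F$. Rescaling a normal does not change this rank, so $\rho_n$ depends only on the graph and the slopes.

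\begin{thm}\label{thm:slopes}
Let $(G,p)$ be a point-line framework with generic points, and let $F\subseteq E$. Then
$$r(F)=\min\Big\{\sum_i(\rho_n(F_i)+\nu_L(F_i)-1)\Big\},$$
where the minimum is over all partitions $\{F_i\}$ of $F$. In particular, $F$ is independent if and only if $|F'|\leq\rho_n(F')+\nu_L(F')-1$ for all $\emptyset\neq F'\subseteq F$.
\end{thm}
\bproof Let $A_e$ be spanned by the two coordinates of $q_u-q_{u'}$ for a point-point edge $uu'$, by $\langle n_v,q_u\rangle-b_v$ and $\theta_v$ for a point-line edge $uv$, and by $\theta_v$ and $\theta_{v'}$ for a line-line edge $vv'$. Then $\dim A_F=\rho_n(F)+\nu_L(F)$.

Choose real numbers $c_v,s_v$, $v\in L$, which are algebraically independent over the field generated by the normals and the points. Apply Theorem \ref{thm:lov} to the vector $x$ given by $q_u=Jp_u$, $b_v=c_v$ and $\theta_v=s_v$. For the three types of edge we may take $a_e$ to be
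$$\langle p_u-p_{u'},q_u-q_{u'}\rangle,\qquad
\langle n_v,q_u\rangle-b_v-\frac{\theta_v}{s_v}(\langle n_v,Jp_u\rangle-c_v),\qquad
\frac{\theta_v}{s_v}-\frac{\theta_{v'}}{s_{v'}}.$$
These become the rows (\ref{eq:rows}) when we use $b_v-c_v\theta_v/s_v$ and $\theta_v/s_v$ as new variables. This gives the rank formula, and the independence criterion follows from it.
\eproof

The theorem of Asimow and Roth \cite{AR} does not apply to these frameworks, since the rank may increase when the slopes are perturbed. Nevertheless its conclusion holds.

\begin{thm}\label{thm:finite}
Let $(G,p)$ be a point-line framework with generic points. In a neighbourhood of $p$, the solutions of its constraints form a smooth manifold of dimension $2|V|-r(E)$. Hence, if $(G,p)$ is non-degenerate, then it is rigid if and only if $r(E)=2|V|-3$.
\end{thm}
\bproof Let $C_F\subseteq\R^{2|V|}$ be the solution set of the constraints in $F$. Choose a partition $\F$ of $E$ which attains the minimum in Theorem \ref{thm:slopes}. Since
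$$r(E)\leq\sum_{F\in\F}r(F)\leq\sum_{F\in\F}(\dim A_F-1)=r(E),$$
we have $r(F)=\dim A_F-1$ for each $F\in\F$. Moreover, if $B_F$ is a base of $F$, then $B=\bigcup_FB_F$ is a base of $E$.

Let $F\in\F$, and let $Z$ be the common kernel of the forms in $A_F$. Adding a vector of $Z$ to $p$ preserves every constraint in $F$ exactly, and so does a subsequent rotation about the origin. The velocity of this rotation at $p$ does not belong to $Z$, because $F\neq\emptyset$. Thus $C_F$ contains a manifold through $p$ of dimension $\dim Z+1=2|V|-r(F)$. On the other hand $C_F\subseteq C_{B_F}$, and $C_{B_F}$ is a manifold of this dimension near $p$ by the implicit function theorem. Hence $C_F$ and $C_{B_F}$ agree near $p$. It follows that $C_E$ agrees near $p$ with $C_B$, which is a manifold of dimension $2|V|-r(E)$ there. The last assertion holds because this manifold locally contains the 3-dimensional orbit of $p$ under the isometries.
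\eproof

\noindent{\bf Example.} Take four points $u_1,\dots,u_4$ and six lines $v_{ij}$. Join $v_{ij}$ to $u_i$ and $u_j$, and add a spanning tree on the lines. This graph has 10 vertices and 17 edges, and is generically rigid. Now suppose that each $v_{ij}$ is parallel to the line $a_ia_j$, for some quadrangle $a_1a_2a_3a_4$. Then $q_{u_i}=a_i$ extends to a common zero of the forms defining $\rho_n(E)$, and so do the translations. Hence $\rho_n(E)\leq11$ and $r(E)\leq16$. By Theorem \ref{thm:finite}, the framework has a nontrivial continuous motion for all generic positions of its points, even when the six slopes are distinct.

\section{A characterisation for coincident points or parallel lines}

In this section $X$ is either a set of points or a set of lines of $G$. We use $P$ and $L$ for the sets of points and lines {\em outside} $X$. A framework is {\em $X$-generic} if all members of $X$ are at the origin (for points) or are horizontal (for lines), and the coordinates of the points in $P$ and the slopes of the lines in $L$ are algebraically independent over $\Q$.

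We assume that no edge has both ends in $X$. This loses nothing. An edge between coincident points gives a zero row, and subdividing an edge between parallel lines by a new generic line increases the rank by exactly one. We also discard isolated vertices, so that the framework is proper.

\subsection{The linear system of a partition}

After rescaling, we have $\hat p_w=(1,t_w,h_w)$ for $w\in P$ and $\hat p_w=(1,t_w,0)$ for $w\in L$. The numbers $t_w,h_w$ are algebraically independent, and we let $K$ be the field they generate. For $w\in X$ we have $\hat p_w=(0,0,1)$ in the case of points, and $\hat p_w=(0,1,0)$ in the case of lines.

Let $\F$ be a partition of $E$. Consider the maps $T$ of Lemma \ref{lem:twist} which take a constant value $T_F=(-\sigma_F,\tau_F,\theta_F)$ on each $F\in\F$. Some of the conditions in that lemma simply identify unknowns.
\begin{itemize}
\item If $X$ consists of points, then $\sigma$ and $\tau$ are constant on $X$-components and $\theta$ is constant on $L$-components. This leaves $\kappa(\F)=2c_X(\F)+c_L(\F)$ unknowns.
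\item If $X$ consists of lines, then $\sigma$ is constant on $X$-components and $\theta$ is constant on $(L\cup X)$-components. This leaves $\kappa(\F)=|\F|+c_X(\F)+c_{L\cup X}(\F)$ unknowns.
\end{itemize}
With additional unknowns $b_w$ and $c_w$, the remaining conditions are
\begin{align}
\sigma_Ft_w+\tau_F-b_w&=0\qquad(w\in P\cup L\mbox{ incident with }F),\tag{A}\\
\sigma_Fh_w+\theta_F-c_w&=0\qquad(w\in P\mbox{ incident with }F).\tag{B}
\end{align}
We denote this system by $S(\F)$. The number of its unknowns exceeds the number of its equations by
$$\delta(\F)=\kappa(\F)+2|P|+|L|-\sum_{F\in\F}(2\nu_P(F)+\nu_L(F)).$$
Hence
\begin{equation}\label{eq:bound}
2|V|-r(E)\geq\delta(\F)\quad\mbox{for every partition }\F.
\end{equation}

Let $\F^*$ be the partition in which $e$ and $f$ lie in the same part if $T_e=T_f$ for every infinitesimal motion. Every infinitesimal motion is then a solution of $S(\F^*)$. We will show that the equations of $S(\F^*)$ are linearly independent, so that $\F^*$ gives equality in (\ref{eq:bound}).

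We may work over $K$. Since $K$ is infinite, $S(\F^*)$ has a solution $\xi^*=(\sigma^*,\tau^*,\theta^*,b^*,c^*)$ in which the vectors $T_F$ are pairwise distinct. If two parts share a vertex $w$, then their vectors differ by a nonzero multiple of $\hat p_w$. This gives the following property.
\begin{itemize}
\item[$(*)$] The parts incident with a vertex $w\in P\cup L$ have pairwise distinct values of $\sigma^*$. If $w\in P$, they also have pairwise distinct values of $\theta^*$.
\end{itemize}

\begin{lem}\label{lem:A}
The equations (A) of $S(\F^*)$ are linearly independent.
\end{lem}
\bproof Apply Lemma \ref{lem:mult} to these equations, assigning the scalar $\sigma^*_F$ to each equation of the part $F$. The $\sigma$- and $\tau$-columns satisfy (a). The column of $b_w$ satisfies (b) with $D=-\partial/\partial t_w$. By $(*)$, every stress vanishes on the equations containing $b_w$, for each $w$.
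\eproof

\subsection{Parallel lines}

\begin{lem}\label{lem:par}
If $X$ consists of lines, then the equations of $S(\F^*)$ are linearly independent.
\end{lem}
\bproof For $w\in P$ put $x_w=1/h_w$ and $y_w=t_w/h_w$. Row operations and an invertible change of $(b_w,c_w)$ replace the equations at $w$ by
$$\sigma_F+x_w\theta_F-c'_w=0,\qquad \tau_F-y_w\theta_F-b'_w=0.$$
The $x_w,y_w$ for $w\in P$ and the $t_w$ for $w\in L$ are algebraically independent generators of $K$. Apply Lemma \ref{lem:mult}, assigning the scalar $\theta^*_F$ to each equation of $F$. The columns of $c'_w$ and $b'_w$ satisfy (b), with $D=-\partial/\partial x_w$ and $D=\partial/\partial y_w$ respectively. All other columns satisfy (a), since $\theta^*$ is constant on $(L\cup X)$-components. By $(*)$, every stress vanishes on the equations at vertices of $P$. The remaining equations are independent by Lemma \ref{lem:A}.
\eproof

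\subsection{Coincident points}

When $X$ consists of points, the $X$-components and the $L$-components may cross. Neither $\sigma^*$ nor $\theta^*$ need then satisfy the hypotheses of Lemma \ref{lem:mult}, and we need a different argument.

\begin{lem}\label{lem:coin}
If $X$ consists of points, then the equations of $S(\F^*)$ are linearly independent.
\end{lem}
\bproof Suppose not. We use $\alpha$ to denote an $X$-component of $\F^*$. By the vertices of $\alpha$ we mean the vertices of $P\cup L$ incident with its parts. By $(*)$, distinct parts at $w$ belong to distinct $X$-components, so the equations of each type can be indexed by pairs $(w,\alpha)$. If $\alpha$ has only one vertex, then the columns of $\tau_\alpha$ and $\sigma_\alpha$ show that every stress vanishes on its equations. We delete all such equations, and ignore these components.

By Lemma \ref{lem:A}, there is a nonempty minimal set $I$ of equations (B) which is dependent together with the equations (A). This subsystem has a stress which is unique up to a scalar. Denote its entries by $\gamma_{w\alpha}$ on (A) and $z_{w\alpha}$ on $I$. No entry of $z\in K^I$ is zero, and we scale so that $z_{i_0}=1$ for some fixed $i_0\in I$. Let $I_w$ be the set of pairs in $I$ with first entry $w$, and write $x_w$ for the restriction of $x\in K^I$ to $I_w$. Put $g_\alpha=\sum_wh_wz_{w\alpha}$. The columns of $b$, $\tau$ and $\sigma$ give
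\begin{equation}\label{eq:stress}
\sum_\alpha\gamma_{w\alpha}=0,\qquad\sum_w\gamma_{w\alpha}=0,\qquad\sum_w\gamma_{w\alpha}t_w=-g_\alpha.
\end{equation}

Let $\Sigma$ be the space of vectors $b\in K^{P\cup L}$ which extend to a solution $(b,\sigma,\tau)$ of (A). The extension is unique, and we define $\pi:\Sigma\to K^I$ by $\pi(b)_{w\alpha}=h_w\sigma_\alpha$. Let $C\subseteq K^I$ be the rational subspace of all vectors with entries $c_w-\theta_{\beta(w,\alpha)}$, where $c,\theta$ are arbitrary and $\beta(w,\alpha)$ is the $L$-component of the part defining the equation $(w,\alpha)$. A vector in $K^I$ extends to a stress exactly when it is orthogonal to both $C$ and $\pi(\Sigma)$. Hence
\begin{equation}\label{eq:hyp}
C+\pi(\Sigma)=z^\perp.
\end{equation}
Since $\xi^*$ satisfies (B), we have $\pi(b^*)\in C$.

Let $Y$ be the smallest rational subspace of $K^I$ containing $z$. Thus $Y^\perp$ is spanned by the rational vectors orthogonal to $z$, and $C\subseteq Y^\perp$. Let $U_w\subseteq K^{I_w}$ be spanned by the rational vectors orthogonal to $z_w$, and put $U=\bigoplus_wU_w\subseteq Y^\perp$. The orthogonal complement $U_w^\perp$ in $K^{I_w}$ is the projection of $Y$, and the column of $c_w$ shows that $\mathbf 1\in U_w$. Finally, put
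$$D_b=\sum_wb_w\frac{\partial}{\partial t_w},\qquad \Sigma_0=\{b\in\Sigma:D_bz=0\}.$$

\smallskip\noindent{\bf Claim 1.} {\em If $\mu=(\mu_\alpha)$ is a rational vector with $\sum_\alpha g_\alpha\mu_\alpha=0$, then $\sum_\alpha z_{w\alpha}\mu_\alpha=0$ for every $w$.}

For $s\in\Q$, let $\psi_s$ be the automorphism of $K$ given by $t_w\mapsto t_w/(1+st_w)$ and $h_w\mapsto h_w/(1+st_w)$. Its inverse is $\psi_{-s}$. Let $(b,\sigma,\tau)$ solve (A), and let $(b',\sigma',\tau')$ be its image under $\psi_s$. Then
$$\tilde b_w:=(1+st_w)b'_w=(\sigma'_\alpha+s\tau'_\alpha)t_w+\tau'_\alpha$$
for each vertex $w$ of $\alpha$. Thus $\tilde b\in\Sigma$, and
$$\pi(\tilde b)_{w\alpha}=h_w(\sigma'_\alpha+s\tau'_\alpha)=\frac{h_w\sigma'_\alpha}{1+st_w}+sh_wb'_w.$$
The first term on the right is $\psi_s(\pi(b)_{w\alpha})$, and the second depends only on $w$. Hence $\psi_s(\pi(b))\in C+\pi(\Sigma)$. By (\ref{eq:hyp}), each $\psi_s$ preserves $z^\perp$. Since $z_{i_0}=1$, this gives $\psi_s(z)=z$. Applying $\psi_s$ to the hypothesis, we obtain
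$$\sum_w\frac{h_w}{1+st_w}\sum_\alpha z_{w\alpha}\mu_\alpha=0\quad\mbox{for all }s\in\Q.$$
The left hand side therefore vanishes as a rational function of $s$. Its terms have distinct poles, so each of them is zero. This proves the claim.

\smallskip\noindent{\bf Claim 2.} {\em $\pi(\Sigma_0)\subseteq U$.}

For each $\alpha$, choose two of its vertices $u,u'$ and put $\ell_\alpha=t_u-t_{u'}$. A vector $b$ lies in $\Sigma$ if and only if $D_b$ annihilates all ratios $(t_w-t_{w'})/\ell_\alpha$ in which $w,w'$ are vertices of $\alpha$. In this case $\sigma_\alpha=D_b\ell_\alpha/\ell_\alpha$. Let $k$ be the field generated by these ratios, the $h_w$ and the entries of $z$. The derivations of $K$ which vanish on $k$ are precisely the $D_b$ with $b\in\Sigma_0$. By (\ref{eq:hyp}), they all satisfy $\sum_\alpha g_\alpha D_b\ell_\alpha/\ell_\alpha=0$.

Since each $g_\alpha\in k$, we can write $g=\sum_jg^{(j)}a^{(j)}$, where the $a^{(j)}$ are integer vectors and the scalars $g^{(j)}\in k$ are linearly independent over $\Q$. Apply Lemma \ref{lem:ax} with $f_j=\prod_\alpha\ell_\alpha^{a^{(j)}_\alpha}$. It gives $a^{(j)}\cdot\sigma=0$ for all $j$ and all $b\in\Sigma_0$. Thus $\sigma$ is a linear combination of rational vectors $\mu$ which are orthogonal to every $a^{(j)}$, and hence to $g$. Claim 2 now follows from Claim 1.

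\smallskip\noindent{\bf Claim 3.} {\em $\Sigma_0=\{b\in\Sigma:\pi(b)\in Y^\perp\}$, and $Y=Kz+\{D_bz:b\in\Sigma\}$.}

Put $\Sigma_1=\{b\in\Sigma:\pi(b)\in Y^\perp\}$. Since $Y\subseteq C^\perp$, equation (\ref{eq:hyp}) gives $Y\cap\pi(\Sigma)^\perp=Kz$. So $\Sigma_1$ has codimension $\dim Y-1$ in $\Sigma$. The linear map $b\mapsto D_bz$ sends $\Sigma$ into $\{y\in Y:y_{i_0}=0\}$, which has dimension $\dim Y-1$. Its kernel $\Sigma_0$ is contained in $\Sigma_1$ by Claim 2. Comparing dimensions, we see that $\Sigma_0=\Sigma_1$ and that the map is onto, as claimed.

\smallskip
Let $x\in U$. By (\ref{eq:hyp}) we can write $x=y+\pi(b)$ with $y\in C$ and $b\in\Sigma$. Since $x,y\in Y^\perp$, Claim 3 gives $b\in\Sigma_0$, and Claim 2 then gives $y\in U$. Similarly $b^*\in\Sigma_0$. Hence
\begin{equation}\label{eq:sum}
U=(C\cap U)+\pi(\Sigma_0)\quad\mbox{and}\quad\pi(b^*)\in(C\cap U)\cap\pi(\Sigma_0).
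\end{equation}
Define a symmetric bilinear form on $U_w$ by $Q_w(x,x')=z_w\cdot xx'$. We consider the two forms $Q=\bigoplus_wQ_w$ and $Q'=\bigoplus_wh_w^{-1}Q_w$ on $U$.

\smallskip\noindent{\bf Claim 4.} {\em $Q$ vanishes on $C\cap U$, and $Q'$ vanishes on $\pi(\Sigma_0)$.}

We have $Q_w(\mathbf 1,x)=0$ for all $x\in U_w$. So in evaluating $Q$ on two vectors of $C\cap U$ we may omit their terms $c_w$. Their entries then depend only on $\beta(w,\alpha)$. Hence their product belongs to $C$, and is orthogonal to $z$.

For the second assertion, let $(b,\sigma,\tau)$ and $(b',\sigma',\tau')$ solve (A), with $b,b'\in\Sigma_0$. Fix $u\in P\cup L$ and put $\partial=\partial/\partial t_u$. Apply $\partial$ to the last equation in (\ref{eq:stress}), multiply by $\sigma_\alpha$, and sum over $\alpha$. Using $\sigma_\alpha t_w=b_w-\tau_\alpha$, we get
$$\sum_{w,\alpha}(\partial\gamma_{w\alpha})(b_w-\tau_\alpha)+\sum_\alpha\gamma_{u\alpha}\sigma_\alpha=-\partial z\cdot\pi(b).$$
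The first sum is zero because $\partial\gamma$ satisfies the first two equations in (\ref{eq:stress}). The right hand side is zero because $\partial z\in Y$. Thus $\sum_\alpha\gamma_{u\alpha}\sigma_\alpha=0$ for all $u$. Together with (\ref{eq:stress}), this gives
$$Q'(\pi(b),\pi(b'))=\sum_\alpha g_\alpha\sigma_\alpha\sigma'_\alpha=-\sum_{w,\alpha}\gamma_{w\alpha}\sigma_\alpha(b'_w-\tau'_\alpha)=0,$$
and proves the claim.

\smallskip
We can now complete the proof. The forms $Q$ and $Q'$ have the same radical $N=\bigoplus_wN_w$, where $N_w=\{x\in U_w:z_wx\in U_w^\perp\}$. By Claim 4, the images of $C\cap U$ and $\pi(\Sigma_0)$ in $U/N$ each have dimension at most $\frac12\dim(U/N)$. By (\ref{eq:sum}) they span $U/N$, so their intersection is zero. Hence $\pi(b^*)\in N$.

Choose $w$ with $I_w\neq\emptyset$ and put $x=\pi(b^*)_w\in N_w$. By Claim 3, $U_w$ and $z_w$ satisfy the hypotheses of Lemma \ref{lem:rad}. Thus $x^j\in U_w$, and so $z_w\cdot x^j=0$, for all $j\geq0$. The entries of $x$ are pairwise distinct by $(*)$. This forces $z_w=0$, a contradiction.
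\eproof

\subsection{The rank function}

\begin{thm}\label{thm:rank}
Let $(G,p)$ be an $X$-generic point-line framework in which no edge has both ends in $X$. Then
$$r(E)=2\nu_X(E)+\nu_L(E)+\min_\F\Big\{\sum_{F\in\F}(2\nu_P(F)+\nu_L(F))-\kappa(\F)\Big\},$$
where the minimum is over all partitions $\F$ of $E$, and
$$\kappa(\F)=\begin{cases}2c_X(\F)+c_L(\F)&\mbox{if $X$ consists of points,}\\
|\F|+c_X(\F)+c_{L\cup X}(\F)&\mbox{if $X$ consists of lines.}\end{cases}$$
\end{thm}
\bproof Isolated vertices affect neither side, so we may discard them. The right hand side is then $2|V|-\max_\F\delta(\F)$, which is at least $r(E)$ by (\ref{eq:bound}). Lemmas \ref{lem:par} and \ref{lem:coin} give $2|V|-r(E)=\delta(\F^*)$.
\eproof

Applying the theorem to subgraphs determines the whole rigidity matroid. When $X=\emptyset$ we have $c_X(\F)=|\F|$, and both cases reduce to (\ref{eq:JO}). For parallel lines, the formula also decides rigidity, by Theorem \ref{thm:finite}. For coincident points we claim only the infinitesimal statement.

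\section{Algorithmic implications}

Let $\scrs$ be a family of rational subspaces of $\R^3$ of dimension one or two, which we view as points and lines of the projective plane. An {\em $\scrs$-graph} is a graph in which each vertex $w$ is labelled with a member $S_w$ of $\scrs\cup\{\R^3\}$, specified by a rational basis. Choose vectors $\hat p_w\in S_w$ whose coordinates in these bases are algebraically independent. Reading the vectors with last coordinate zero as lines, and the others as points, we obtain a point-line framework. We delete the edges whose ends have the same projective position, as is usual for bar-joint frameworks. Then ${\rm Rig}(\scrs)$ is the problem of deciding whether $r(E)=2|V|-3$. Lemma \ref{lem:twist} shows that it is invariant under rational projective transformations.

{\em Edmonds' problem} \cite{Ed} is to decide, for integer matrices $M_0,\dots,M_k$ and indeterminates $\lambda_1,\dots,\lambda_k$, whether $M_0+\sum_j\lambda_jM_j$ has linearly independent columns. It includes identity testing for arithmetic formulas. We know of no deterministic polynomial algorithm for it, and such an algorithm would imply circuit lower bounds \cite{KI}.

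\subsection{Polynomial algorithms}

\begin{lem}\label{lem:alg}
The rank in Theorem \ref{thm:slopes} can be computed in deterministic polynomial time when the lines have given rational directions. So can the rank in Theorem \ref{thm:rank}.
\end{lem}
\bproof In the first case, the submodular function $\rho_n+\nu_L$ can be evaluated by Gaussian elimination. The minimum over partitions is a Dilworth truncation, which can be computed in polynomial time \cite{FT,RW}.

For the second case we use the algorithm for non-commutative rank in \cite{IQS}, see also \cite{GGOW}. Given rational matrices $M_0,\dots,M_k$ with $m$ columns, it computes
$$\Delta=\max_{W}\Big\{\dim W-\dim\sum_jM_jW\Big\}$$
in deterministic polynomial time, where $W$ ranges over the subspaces of $\Q^m$. Take the $M_j$ to be the coefficients of $1$, $t_w$ and $h_w$ in the matrix of $S(\F_0)$, where $\F_0$ is the partition of $E$ into single edges. This matrix has nullity $2|V|-r(E)$, so $\Delta\leq2|V|-r(E)$. For any partition $\F$, let $W$ consist of the rational vectors $(T,b,c)$ in which $T$ is constant on each part. Every vector in $\sum_jM_jW$ has equal entries in rows which have the same type, vertex and part. Hence $\Delta\geq\delta(\F)$. Taking $\F=\F^*$ gives $\Delta=2|V|-r(E)$.
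\eproof

\subsection{The remaining special positions}

A {\em grid system} has a finite set of nodes $i$, each with two unknowns $(x_i,y_i)$, and a list of equations of the forms $x_i=x_{i'}$ and $y_i=y_{i'}$. In addition, its nodes are partitioned into groups. Each group $N$ has its own indeterminate $t_N$, and we require $y_i-t_Nx_i$ to be the same for all $i\in N$. The solutions which do not depend on $i$ are {\em constant}. The next lemma is a variant of von Staudt's constructions.

\begin{lem}\label{lem:grid}
Edmonds' problem reduces in polynomial time to deciding whether all solutions of a grid system are constant.
\end{lem}
\bproof Introduce unknowns for the intermediate values in the evaluation of $(M_0+\sum_j\lambda_jM_j)\xi$, using repeated doubling for the integer coefficients. We obtain a system of polynomial size, with equations of the forms $a=0$, $a=\lambda_jb$ and $c=a+b$, whose solution space is isomorphic to the kernel. We may assume that $k\geq1$.

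The equalities in a grid system allow us to use each $x$- or $y$-unknown in any number of nodes. Distinguish one unknown of each kind. By subtracting a constant solution we may suppose that both are zero. Reserve groups $N_0,\dots,N_k$, each containing a node $(0,0)$, and put $\lambda_j=t_{N_j}/t_{N_0}$. We represent the unknowns of our system by $x$-unknowns, so $a=0$ is an equality.

To impose $a=\lambda_jb$, take a new unknown $y$, and put $(a,y)$ in $N_0$ and $(b,y)$ in $N_j$. To impose $c=(1-\lambda_1)a+\lambda_1b$, take new unknowns $x,y,y'$. Put $(x,y)$ in $N_0$ and $(x,y')$ in $N_1$, so that $y'=\lambda_1y$. Then form a new group $N$ with nodes $(a,0),(b,y),(c,y')$, so that $y=t_N(b-a)$ and $y'=t_N(c-a)$. Finally, $c=a+b$ is expressed by the three equations
$$a=(1-\lambda_1)a'+\lambda_1\cdot0,\qquad b=\lambda_1b',\qquad c=(1-\lambda_1)a'+\lambda_1b'.$$
In each construction the new unknowns are uniquely determined by the old ones.
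\eproof

\begin{thm}\label{thm:dich}
If $\scrs$ consists of collinear points, or of one line and at most one point, then ${\rm Rig}(\scrs)$ has a deterministic polynomial algorithm. For every other $\scrs$, it is polynomially equivalent to Edmonds' problem.
\end{thm}
\bproof In the first two cases, a rational projective transformation sends the relevant line to infinity. In the second case we can also send the point to $(0,0,1)$ or $(0,1,0)$. Lemma \ref{lem:alg} then applies.

For any $\scrs$, a graph with an isolated vertex is a negative instance. Otherwise the equations of Lemma \ref{lem:twist}, together with $T_e=0$ for one edge $e$, reduce ${\rm Rig}(\scrs)$ to Edmonds' problem. It remains to simulate a grid system when $\scrs$ is of neither of the first two kinds.

A {\em body} is an edge $B$ between two new vertices labelled $\R^3$. We {\em attach} a vertex $w$ to $B$ by joining it to both ends of $B$. This forces $w$ to have the velocity induced by $T_B$. So attaching $w$ to several bodies imposes just the conditions $T_B-T_{B'}\in\R\hat p_w$. Call a line $\ell$ {\em available} if it belongs to $\scrs$ or joins two points of $\scrs$. For such a line we can impose $T_B-T_{B'}\in\ell$ as follows. Take a new body $B''$ and two new vertices whose positions span $\ell$. Attach one vertex to $B$ and $B''$, and the other to $B''$ and $B'$. Note that $T_{B''}$ is uniquely determined.

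Take a body $B_i$ for each node $i$, and write $T_{B_i}=(x_i,y_i,z_i)$. Fix one of these bodies $B_0$. Our assumption on $\scrs$ implies that one of the following cases occurs.

\smallskip\noindent Case 1: two distinct lines are available. Choose coordinates in which they are $x=0$ and $y=0$, and use them to impose the equalities of the grid system. For each group $N$, attach a new vertex labelled $\R^3$ to all its bodies. If its position is $(1,t_N,h_N)$, then it makes $y_i-t_Nx_i$ and $z_i-h_Nx_i$ constant on $N$. An infinitesimal motion now consists of a solution of the grid system and one free parameter for each group. For each group other than that of $B_0$, add an edge from an end of one of its bodies $B_i$ to an end of $B_0$. This confines $T_{B_i}-T_{B_0}$ to a plane which does not contain $(0,0,1)$, and so determines the parameter of that group.

\smallskip\noindent Case 2: $\scrs$ contains a line $\ell$ and two points of $\ell$. Choose coordinates in which these points are $(1,0,0)$ and $(0,1,0)$. Use $\ell$ to make all the $z_i$ equal. Impose $x_i=x_{i'}$ by attaching a new vertex at $(0,1,0)$ to $B_i$ and $B_{i'}$, and impose $y_i=y_{i'}$ similarly using $(1,0,0)$. For each group $N$, attach a new vertex labelled $\ell$, with position $(1,t_N,0)$, to all its bodies.

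\smallskip
In both cases the space of infinitesimal motions has dimension one more than the solution space of the grid system. Hence $r(E)=2|V|-3$ if and only if all solutions are constant, and we apply Lemma \ref{lem:grid}.
\eproof

For example, otherwise generic point-line frameworks give a problem equivalent to Edmonds' problem if we allow two sets of parallel lines, two sets of coincident points, one set of each kind, or one set of collinear points. Theorem \ref{thm:slopes} still holds in the first of these situations, but $\rho_n$ is then the rank of a symbolic matrix.

\subsection{Higher dimensions}

Two models in $\R^d$ are described in \cite{JO}. The vertices other than points are lines in one model and hyperplanes in the other. In either model we call them {\em flats}. Each flat has a unit vector, its direction or its normal, and an edge between two flats fixes the inner product of their unit vectors.

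\begin{thm}\label{thm:high}
For each $d\geq3$, and in both models, Edmonds' problem reduces in polynomial time to deciding generic rigidity in $\R^d$.
\end{thm}
\bproof Generic rigidity is equivalent to infinitesimal rigidity, by the argument of \cite{AR}. A body is now a complete graph on $2d$ new points, and we attach a vertex by joining it to all of them. An attached vertex moves with the body. Indeed it has at most $2d-2$ degrees of freedom, and no nonzero velocity preserves its distance from every point, so each generic point removes one degree of freedom until none remain. Call one body the {\em ground}, and consider only motions which fix it.

Let $m$ be the unit vector of a flat attached to the ground. We first show how to impose $\langle m,q_u-q_{u'}\rangle=0$ on any two points $u,u'$. Take a new body, with motion $x\mapsto\Omega x+a$ for a skew-symmetric matrix $\Omega$. Attach $d$ new flats to it, and join each of them to the given flat. These edges impose exactly the condition $\Omega m=0$. If two points with difference $e$ are attached to this body, then their relative velocity $\Omega e$ ranges over $\{m,e\}^\perp$. Now take two such bodies and a new point $u''$. Attach $u,u''$ to the first and $u'',u'$ to the second, and let $e,e'$ be the corresponding differences. Since $d\geq3$, the vectors $m,e,e'$ are linearly independent. So $q_u-q_{u'}$ ranges over $\{m,e\}^\perp+\{m,e'\}^\perp=m^\perp$.

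Let $W$ be the space of motions of this gadget which fix $u$, $u'$ and the ground. The rows of all possible edges between points of its two bodies and points of the ground span the dual of $W$. Add edges which give a basis of this dual. By genericity, one choice works for all copies of the gadget. Each pair of velocities with $\langle m,q_u-q_{u'}\rangle=0$ now extends in exactly one way.

Given a grid system, take a point $u_i$ for each node and attach one of them, $u_0$, to the ground. Attach flats with unit vectors $m_1,\dots,m_d$ to the ground, and a further flat with unit vector $m_N$ for each group $N$. Impose $\langle m_j,q_{u_i}-q_{u_0}\rangle=0$ for all $i\neq0$ and $j\geq3$. Put $x_i=\langle m_1,q_{u_i}\rangle$ and $y_i=\langle m_2,q_{u_i}\rangle$, and use $m_1,m_2$ to impose the equalities of the system. If $m_N=\sum_j\mu_{Nj}m_j$, then $m_N$ can be used to impose the conditions of the group $N$ with $t_N=-\mu_{N1}/\mu_{N2}$. These numbers are algebraically independent. The resulting framework is rigid if and only if all solutions of the grid system are constant, and we apply Lemma \ref{lem:grid}.
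\eproof

\end{document}
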